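\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[prop]{Notation}
\numberwithin{equation}{section}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Weyl}{\operatorname{W}}
\newcommand{\sminus}{\smallsetminus}

\begin{document}
\title[Axes with the same Miyamoto involution]{Axes with the same Miyamoto involution in axial algebras of Jordan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A primitive axial algebra of Jordan type is a sum of mutually annihilating ideals, one for each connected component of its graph of axes. Hall, Segev and Shpectorov proved this, and showed that two axes of a component share a Miyamoto involution exactly when the corresponding ideal is a Jordan algebra of Clifford type. We give a short proof straight from the fusion rules, without the classification of $2$-generated algebras. We also derive their two theorems on $3$-transpositions from elementary properties of root systems, without the classification of groups of symplectic type.
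\end{abstract}

\maketitle

\section{Introduction}

Axial algebras of Jordan type were introduced by Hall, Rehren and Shpectorov \cite{HRS2}. They are generated by idempotents that behave like primitive idempotents of a Jordan algebra, and each of these idempotents gives an automorphism of order at most $2$. In \cite{HSS1}, Hall, Segev and Shpectorov determined when two of them give the same automorphism. The purpose of this paper is to give a simpler proof of their theorem.

All algebras are commutative, not necessarily associative, and of arbitrary dimension over a field $\ff$ of characteristic different from $2$.

\subsection{The definition of an axial algebra}

Fix $\eta\in\ff\sminus\{0,1\}$. For an element $a$ of an algebra $A$, let $A_\lambda(a)$ be the $\lambda$-eigenspace of $\ad_a\colon x\mapsto ax$, and put
\[
A_+(a)=A_1(a)\oplus A_0(a),\qquad A_-(a)=A_\eta(a).
\]
A nonzero idempotent $a$ is an \emph{$\eta$-axis}, or simply an \emph{axis}, if
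\begin{enumerate}
\item $A=A_+(a)\oplus A_-(a)$ and $A_1(a)=\ff a$;
\item $A_0(a)A_0(a)\subseteq A_0(a)$, and $A_\delta(a)A_\epsilon(a)\subseteq A_{\delta\epsilon}(a)$ for all signs $\delta,\epsilon$.
\end{enumerate}
An algebra generated by $\eta$-axes is a \emph{primitive axial algebra of Jordan type $\eta$}. The \emph{Miyamoto involution} $\tau(a)$ of an axis $a$ is the automorphism acting as $\pm1$ on $A_\pm(a)$.

Let $V\ne0$ be a vector space with a symmetric bilinear form $B$, possibly degenerate. The \emph{Jordan algebra of Clifford type} $J(V,B)$ is the algebra $\ff e\oplus V$ with identity $e$ in which $vw=B(v,w)e$ for $v,w\in V$. The case $V=0$ has to be excluded for the two alternatives in Theorem A(3) to be disjoint, since the algebra $\ff$ satisfies the first of them.

\subsection{Main results}

The four theorems below are those of \cite{HSS1}, with the same lettering.

\subsubsection{The structure of $A$}

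Let $\Delta$ be the graph whose vertices are all the axes of $A$, with $a\ne b$ adjacent when $ab\neq0$. The main theorem is the following.

\begin{thmA}
Let $A$ be a primitive axial algebra of Jordan type $\eta$, let $\Delta_i$ $(i\in I)$ be the connected components of $\Delta$, and let $A_i$ be the subalgebra generated by $\Delta_i$. Then
\begin{enumerate}
\item each $A_i$ is an ideal, and $A=\sum_{i\in I}A_i$;
\item $A_iA_j=0$ whenever $i\ne j$;
\item each $i\in I$ satisfies precisely one of the conditions
\begin{enumerate}
\item distinct axes in $\Delta_i$ have distinct Miyamoto involutions;
\item $A_i$ is a Jordan algebra of Clifford type.
\end{enumerate}
\end{enumerate}
\end{thmA}

Its essential case can be stated more precisely.

\begin{thmB}
Let $A$ be a primitive axial algebra of Jordan type $\eta$ with $\Delta$ connected. If $\tau(a)=\tau(b)$ for two axes $a\ne b$, then $\eta=\half$ and $A$ is a Jordan algebra of Clifford type with identity $a+b$.
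\end{thmB}

The complete proof of Theorems A and B is in \S\S\ref{sect prelim}--\ref{sect twins}. It uses only the definitions above.

\subsubsection{$3$-transpositions}

A normal set $D$ of involutions in a group is a set of \emph{$3$-transpositions} if $|xy|\le3$ for all $x,y\in D$. It is of \emph{symplectic type} if, whenever $x,y\in D$ and $|xy|=3$, every element of $D$ commutes with at least one of $x$, $y$, $xyx$. Let $\Weyl_2(\tilde D_4)$ be the quotient of the affine Weyl group of type $\tilde D_4$ by twice its translation lattice. Following \cite{HSS1}, we say that $D$ is of \emph{$ADE$-type} if it is of symplectic type and no subgroup generated by elements of $D$ is isomorphic to a central quotient of $\Weyl_2(\tilde D_4)$.

\begin{thmC}
Let $A$ be a Jordan algebra of Clifford type, with $\operatorname{char}(\ff)\ne3$. Let $\cala$ be a set of $\half$-axes of $A$ that is invariant under $\tau(a)$ for all $a\in\cala$. If $D=\{\tau(a)\mid a\in\cala\}\sminus\{{\rm id}\}$ is a set of $3$-transpositions in $\langle D\rangle$, then it is of $ADE$-type.
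\end{thmC}

\begin{thmD}
A finite group generated by a conjugacy class of $3$-transpositions of $ADE$-type is a central quotient of $\Weyl(A_n)$ $(n\ge1)$, $\Weyl(D_n)$ $(n\ge4)$ or $\Weyl(E_n)$ $(n=6,7,8)$.
\end{thmD}

In \cite{HSS1}, Theorem C also assumes that $D$ is a single class, and the trivial case $\Weyl(A_1)$ of Theorem D appears in the proof but not in the statement. We prove these two theorems in \S\S\ref{sect ade}--\ref{sect 3trans}. Those sections are not needed for Theorems A and B.

\subsection{Earlier work}

The proof of Theorem B in \cite{HSS1} starts from the classification of $2$-generated algebras in \cite{HRS2}. Given a third axis $c$, it compares the subalgebras generated by $\{a,c\}$, $\{b,c\}$ and $\{c,c^{\tau(a)}\}$, with cases according to their dimensions and isomorphism types \cite[Proposition 6.5]{HSS1}. A separate recognition theorem \cite[Theorem 5.4]{HSS1} then identifies the algebra. The only other account that we know is the sketch in \cite[\S2]{HSS2}, which takes the same route.

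Our proof rests on one observation, Lemma \ref{lem key}: if $c$ is adjacent to $a$, then the fixed space of $\tau(c)$ meets the plane $\ff a+\ff b$ exactly in the line $\ff(a+b)$. This gives the value of $\eta$, the identity element and the Clifford multiplication. No $2$-generated algebra has to be identified, and no Frobenius form is used.

The preliminary facts in \S\ref{sect prelim} are known, and we include their proofs. Lemma \ref{lem basic}(2) is the Seress Lemma \cite[Proposition 3.9]{HRS1}, Lemma \ref{lem basic}(3) is \cite[Lemma 3.2.1]{HSS1}, and Lemma \ref{lem span} is the spanning argument of \cite[Corollary 1.2]{HRS2} and \cite[\S3]{HSS2}. That $a-b$ annihilates $A_-(a)$ was used by Gorshkov, McInroy, Mudziiri Shumba and Shpectorov \cite[\S8]{GMMS} to search for such ``twin'' axes in algebras of Monster type. The vectors $c-\half e$ come from \cite[\S5]{HSS1}.

Theorem D is deduced in \cite{HSS1} from Hall's classification \cite{H} of the groups of symplectic type. We instead enlarge a Dynkin diagram one vertex at a time. Step 1 of Proposition \ref{prop ade} is a form of the classical alcove argument that goes back to Borel and de Siebenthal \cite{BdS}. Passing to generating sets whose diagram is a tree is a familiar method for groups generated by symplectic transvections; see \cite{Se}. The description of axes by vectors in \S\ref{sect 3trans} is that of \cite[\S5]{HSS1}.

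\section{Preliminaries}\label{sect prelim}

In this section and the next, $A$ is a primitive axial algebra of Jordan type $\eta$. Given an axis $c$, each $x\in A$ can be written as $x=\varphi c+x_0+x_\eta$, with $\varphi\in\ff$ and $x_\lambda\in A_\lambda(c)$. Then
\begin{equation}\label{eq product}
cx=\varphi c+\eta x_\eta=\varphi c+\tfrac{\eta}{2}\bigl(x-x^{\tau(c)}\bigr).
\end{equation}

\begin{lemma}\label{lem basic}
Let $c$ be an axis, let $x\in A$ and let $y\in A_+(c)$. Then
\begin{enumerate}
\item $cx-\eta x\in A_+(c)$ and $cy\in\ff c$;
\item $c(xy)=(cx)y$;
\item an axis $d\ne c$ lies in $A_+(c)$ if and only if $cd=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1):\quad This is immediate from \eqref{eq product}.

(2):\quad The case $y=c$ is commutativity. By linearity we may therefore take $y\in A_0(c)$ and $x\in A_\lambda(c)$. Then $xy\in A_\lambda(c)$, so both sides equal $\lambda xy$.

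(3):\quad If $cd=0$, then $d\in A_0(c)$. If $d\in A_+(c)$, then $cd=c(dd)=(cd)d$ by (2), so $cd\in A_1(d)=\ff d$. Also $cd\in\ff c$ by (1), and $\ff c\cap\ff d=0$.
\end{proof}

\begin{lemma}\label{lem span}
Each $A_i$ is spanned by $\Delta_i$, and parts $(1)$ and $(2)$ of Theorem~A hold.
\end{lemma}

\begin{proof}
For $c\in\Delta_i$, the map $\tau(c)$ induces an automorphism of $\Delta$ that fixes $c$, and hence preserves $\Delta_i$. By \eqref{eq product}, the span of $\Delta_i$ is closed under multiplication, so it is $A_i$. Axes in different components have product zero, so $A_iA_j=0$ for $i\ne j$. Thus $\sum_iA_i$ is a subalgebra containing every axis. It therefore equals $A$, and each $A_i$ is an ideal.
\end{proof}

\section{Axes with the same Miyamoto involution}\label{sect twins}

The following notation is in force through Proposition \ref{prop clifford}.

\begin{notation}
Let $a,b$ be distinct axes in a component $\Delta_i$, with $\tau(a)=\tau(b)$. Put
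\[
A_\pm=A_\pm(a)=A_\pm(b),\qquad T=\ff a+\ff b,\qquad e=a+b,\qquad u=a-b,
\]
and let $\calc$ be the set of axes that do not lie in $A_+$.
\end{notation}

By Lemma \ref{lem basic}(3), we have $ab=0$, and $\calc$ is both the set of neighbors of $a$ and the set of neighbors of $b$. It is nonempty because $\Delta_i$ is connected. Note that $e^2=u^2=e$ and $eu=u$. Both $a$ and $b$ act on $A_-$ as $\eta$, and they map $A_+$ into $T$ by Lemma \ref{lem basic}(1). Hence
\begin{equation}\label{eq T}
eA_+\subseteq T,\qquad uA_-=0,\qquad uA\subseteq T.
\end{equation}

\begin{lemma}\label{lem key}
Let $c\in\calc$. Then
\begin{enumerate}
\item $T\cap A_+(c)=\ff e$;
\item $\eta=\half$ and $ce=c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1):\quad The subalgebra $S=T\cap A_+(c)$ contains neither $a$ nor $b$, by Lemma \ref{lem basic}(3). If $s=\alpha a+\beta b\in S$, then $S$ contains
\[
s^2-\beta s=\alpha(\alpha-\beta)a\quad\text{and}\quad s^2-\alpha s=\beta(\beta-\alpha)b.
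\]
Both must vanish, so $\alpha=\beta$. Thus $S\subseteq\ff e$, and it remains to see that $S\neq0$. The element $cu-\eta u$ lies in $S$, by \eqref{eq T} and Lemma \ref{lem basic}(1). If it is zero, then $u\in A_-(c)$, and so $e=u^2\in S$.

(2):\quad By (1) we have $e\in A_+(c)$, so $ce=\lambda c$ for some $\lambda\in\ff$. The component of $c$ in $A_-$ is nonzero, and $e$ multiplies it by $2\eta$. Hence $\lambda=2\eta\ne0$. By Lemma \ref{lem basic}(2), $ce=c(ee)=(ce)e$. Thus $\lambda=\lambda^2$, and $\lambda=1$.
\end{proof}

\begin{prop}\label{prop clifford}
We have $\Delta_i=\{a,b\}\cup\calc$, and $A_i$ is a Jordan algebra of Clifford type with identity $e$.
\end{prop}

\begin{proof}
Let $d$ be an axis outside $\{a,b\}\cup\calc$, and let $c\in\calc$. Then $ad=bd=0$, so $e\in A_0(d)$. Also $e\in A_+(c)$ and $ce=c$. Applying Lemma \ref{lem basic}(2), first to $d$ and then to $c$, we get
\[
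dc=d(ce)=(dc)e=c(de)=0.
\]
Hence $\Delta_i=\{a,b\}\cup\calc$. This set spans $A_i$, so $e$ is the identity of $A_i$.

Now $A_i\cap A_+=T$ by \eqref{eq T}, and $A_-\subseteq aA\subseteq A_i$. Therefore
\[
A_i=\ff e\oplus V,\qquad\text{where }V=\ff u\oplus A_-.
\]
We have $uV=\ff e$ and $A_-A_-\subseteq A_i\cap A_+=T$, so $VV\subseteq T$. We must show that $VV\subseteq\ff e$.

For $c\in\calc$ put $v_c=c-\half e$. By Lemma \ref{lem basic}(1),
\[
v_cx=cx-\half x\in A_+(c)\qquad\text{for all }x\in A_i.
\]
In particular $v_cu\in T\cap A_+(c)=\ff e$. As $eu=u$ and $Vu=\ff e$, this forces $v_c\in V$. Consequently
\[
v_cV\subseteq T\cap A_+(c)=\ff e.
\]
Since $e$, $u$ and the $v_c$ span $A_i$, the elements $u$ and $v_c$ span $V$. Thus $VV\subseteq\ff e$, and $A_i=J(V,B)$ for the form $B$ defined by $vw=B(v,w)e$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Here $A=A_i$. Apply Lemma \ref{lem key}(2) and Proposition \ref{prop clifford}.
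\end{proof}

\begin{proof}[Proof of Theorem A]
Parts (1) and (2) are in Lemma \ref{lem span}. If (3a) fails, then (3b) holds by Proposition \ref{prop clifford}.

Conversely, suppose that $A_i=J(V,B)=\ff e\oplus V$. As $e$ annihilates $A'=\sum_{j\ne i}A_j$, we have $A=A_i\oplus A'$. So the linear map $\rho$ that negates $V$ and fixes $\ff e\oplus A'$ pointwise is an automorphism of $A$. Take $a=\alpha e+v\in\Delta_i$, with $v\in V$. Then $v\ne0$, since $A_1(e)\ne\ff e$, and so $a^2=a$ gives $\alpha=\half$. Thus $b=a^\rho=e-a$ is an axis different from $a$. It lies in $\Delta_i$ because it is not in $A'$.

Both $\ad_a$ and $\ad_b$ vanish on $A'$, and $\ad_b=1-\ad_a$ on $A_i$. Hence $A_+(a)=A_+(b)$ and $A_\eta(a)\subseteq A_{1-\eta}(b)$. The last space lies in $A_-(b)$, since $1-\eta\notin\{0,1\}$. Therefore $\tau(a)=\tau(b)$, and (3a) fails.
\end{proof}

\section{$3$-transposition groups of $ADE$-type}\label{sect ade}

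In this section $D$ is a set of $3$-transpositions of symplectic type. The \emph{diagram} of a subset of $D$ is the graph in which two elements are adjacent when they do not commute. Each connected component of the diagram of $D$ is invariant under conjugation by $D$.

Let $\Phi$ be an irreducible simply-laced root system, with $(\alpha,\alpha)=2$ for all roots. We write $W$ for its Weyl group, $s_\alpha$ for the reflections, $Q$ for the root lattice and $P$ for the dual lattice. We use the following standard facts \cite[Chapter VI]{Bo}.
\begin{enumerate}
\item[(R1)] $W$ is the Coxeter group of the Dynkin diagram, and it is transitive on roots and on bases. For any subspace $U$, a base of $\Phi\cap U$ extends to a base of $\Phi$.
\item[(R2)] The highest root $\theta$ has positive coefficients on all simple roots. Replacing a simple root of coefficient $1$ by $-\theta$ gives another base.
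\item[(R3)] In types $D$ and $E$, the Coxeter group of the extended diagram is $Q\rtimes W$. The product of the extra generator with $s_\theta$ is the translation by $\pm\theta$.
\end{enumerate}

Suppose that the diagram of $X\subseteq D$ is the Dynkin diagram of $\Phi$. By (R1) there is an epimorphism $W\to\langle X\rangle$ taking the simple reflections to the elements of $X$. Write $t_\alpha\in D$ for the image of $s_\alpha$, and put $[X]=\{t_\alpha\mid\alpha\in\Phi\}$. This is the conjugacy class of $\langle X\rangle$ that contains $X$.

\begin{lemma}\label{lem roots}
With this notation,
\begin{enumerate}
\item $t_\alpha=t_\beta$ only if $\alpha=\pm\beta$, and the kernel of $W\to\langle X\rangle$ is central;
\item for each $d\in D$ there is a homomorphism $f_d\colon Q\to\zz/2\zz$ that vanishes on a root $\alpha$ if and only if $d$ commutes with $t_\alpha$.
\end{enumerate}
\end{lemma}

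\begin{proof}
(1):\quad Let $\alpha\ne\pm\beta$, with signs chosen so that $(\alpha,\beta)\le0$. Then $\{\alpha,\beta\}$ is a base for the roots in its span. By (R1), $t_\alpha$ and $t_\beta$ are simultaneously conjugate to two distinct elements of $X$, so they are distinct. It follows that the kernel centralizes every reflection.

(2):\quad Define $f_d$ on $\Phi$ by the stated rule. If $\alpha$, $\beta$ and $\alpha+\beta$ are roots, then $t_\alpha,t_\beta,t_{\alpha+\beta}$ are the three involutions of a group $S_3$. The element $d$ commutes with at least one of them, hence with exactly one or with all three. So $f_d(\alpha+\beta)=f_d(\alpha)+f_d(\beta)$. By induction on height, $f_d$ agrees with the homomorphism determined by its values on the simple roots.
\end{proof}

Theorems C and D will both be reduced to the following condition.
\begin{itemize}
\item[$(*)$] \emph{If $Y\subseteq D$ has diagram $D_4$, and $Y\cup\{y\}\subseteq D$ has diagram $\tilde D_4$, then $y\in[Y]$.}
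\end{itemize}

\begin{prop}\label{prop ade}
Assume that $D$ is finite and nonempty, has connected diagram, and satisfies $(*)$. Then $D=[X]$ for some $X\subseteq D$ with diagram $A_n$, $D_n$ or $E_n$.
\end{prop}

\begin{proof}
Choose $X\subseteq D$ whose diagram is as large as possible in the order
\[
A_1<A_2<\cdots<D_4<D_5<\cdots<E_6<E_7<E_8.
\]
Suppose that $D\ne[X]$. By connectedness there is $d\in D\sminus[X]$ with $f_d\ne0$.

\smallskip\noindent
\emph{Step 1. We may assume that $d$ is adjacent to exactly one $x\in X$.}
Among the $\lambda\in P$ that induce $f_d$ modulo $2$, take a shortest one, and choose a base for which it is dominant. Since $\lambda-2\theta$ is no shorter than $\lambda$, we have $(\lambda,\theta)\le2$. So $f_d$ is nonzero on one or two simple roots. If there are two, then both have coefficient $1$ in $\theta$ and $f_d(\theta)=0$, and we replace one of them by $-\theta$, using (R2). In either case $f_d$ is nonzero on exactly one member of some base. Replace $X$ by the conjugate set corresponding to this base.

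\smallskip\noindent
\emph{Step 2. There is $X'\subseteq X$ of type $D$ or $E$ whose extended diagram is $X'\cup\{d\}$.}
If $X$ is $A_n$, then $X\cup\{d\}$ is $A_{n+1}$ or contains $D_4$, against the choice of $X$. So $X$ has a branch vertex. If $x$ is not a leaf of $X$, then $d$ is a leaf of a subdiagram $\tilde D_m$, as required.

If $x$ is a leaf, then $d$ lengthens one of the three arms of $X$. For $X$ of type $D_n$ this gives $D_{n+1}$ or a diagram containing $E_6$, again against the choice of $X$. So the arms have lengths $(1,2,r)$ with $2\le r\le4$. The new diagram is not $E_7$ or $E_8$, so its arms have lengths $(2,2,r)$, or $(1,3,r)$ with $r\ge3$, or $(1,2,5)$. It then contains $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$ respectively, with $d$ as the extra vertex.

\smallskip\noindent
\emph{Step 3.}
Let $\Phi'$ be the root system of $X'$, with highest root $\theta'$. By Step 2, $f_d(\alpha)\equiv(\theta',\alpha)\pmod2$ for all $\alpha\in\Phi'$. Now $\Phi'$ has a subsystem of type $D_4$, and by transitivity on roots we may choose one, with a base, whose highest root is $\theta'$. Let $Y\subseteq[X]$ correspond to this base. Then $Y\cup\{d\}$ has diagram $\tilde D_4$. By $(*)$ we get $d\in[Y]\subseteq[X]$, a contradiction.
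\end{proof}

For $\Phi$ of type $D_4$, put $\widehat W=\Weyl_2(\tilde D_4)=(Q/2Q)\rtimes W$. Its \emph{reflections} are the elements $(k\alpha,s_\alpha)$ with $k\in\{0,1\}$ and $\alpha\in\Phi$. There are $24$ of them, and they form a conjugacy class that generates $\widehat W$.

\begin{proof}[Proof of Theorem D]
The diagram of the class $D$ is connected. By Proposition \ref{prop ade} and Lemma \ref{lem roots}(1), it suffices to verify $(*)$.

Let $Y$ and $y$ be as in $(*)$. By (R3), $H=\langle Y,y\rangle$ is a quotient of $Q\rtimes W$, of type $\tilde D_4$. The middle simple root has coefficient $2$ in $\theta$, so $f_y(\theta)=0$ and $(yt_\theta)^2=1$. Thus the kernel contains the translation by $2\theta$ and its conjugates, and $H$ is a quotient of $\widehat W$.

The $24$ reflections map onto a conjugacy class of $H$, with fibers of equal size. If $y\notin[Y]$, this class has more than $|[Y]|=12$ elements, so it has $24$. The kernel of $\widehat W\to H$ then centralizes every reflection. This makes $H$ a central quotient of $\widehat W$, contrary to hypothesis.
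\end{proof}

\section{The case of a $3$-transposition algebra of Clifford type}\label{sect 3trans}

We first record an invariant of the groups that are to be excluded.

\begin{lemma}\label{lem 384}
If $H$ is a central quotient of $\widehat W$, then $|H/Z(H)|=2^7\cdot3$.
\end{lemma}

\begin{proof}
We have $|\widehat W|=16\cdot192$. The center consists of the $8$ elements $(q,\pm1)$ with $q\in2P/2Q$. No root lies in $2P$, and $-1$ is not a product of two reflections of $W$. Hence the reflections of $\widehat W$ are distinct modulo the center, and so have distinct images in $H$. It follows that $H/Z(H)$ and $\widehat W/Z(\widehat W)$ are the same permutation group on the $24$ reflections.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $A=J(V,B)=\ff e\oplus V$, and write $(v,w)=2B(v,w)$. The axes are the elements $\half(e+r)$ with $r\in V$ and $(r,r)=2$. The corresponding involution $\tau_r$ fixes $e$ and $r$, and negates $r^\perp\subseteq V$. Consequently $\tau_q=\tau_r$ if and only if $q=\pm r$, and
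\[
\tau_r\tau_q\tau_r=\tau_{q-(q,r)r}.
\]
Let $R=\{r\mid\tau_r\in D\}$. If $q,r\in R$ and $q\ne\pm r$, then $q$ and $r$ are linearly independent. The formula shows that $\tau_q$ and $\tau_r$ commute if and only if $(q,r)=0$. Otherwise $\tau_r\tau_q\tau_r=\tau_q\tau_r\tau_q$, which forces $(q,r)=\pm1$. Thus
\begin{equation}\label{eq R}
(q,r)\in\{0,\pm1\}\qquad\text{for }q,r\in R\text{ with }q\ne\pm r.
\end{equation}

Suppose that $|\tau_q\tau_r|=3$, with signs chosen so that $(q,r)=-1$. If $\tau_p\in D$ commuted with none of $\tau_q,\tau_r,\tau_{q+r}$, then $(p,q)$, $(p,r)$ and their sum would all be $\pm1$. This is impossible as $\operatorname{char}(\ff)\ne3$. So $D$ is of symplectic type.

Next we verify $(*)$. Let $Y=\{\tau_{r_0},\dots,\tau_{r_3}\}$ and $y=\tau_{r_4}$, where $\tau_{r_0}$ is the middle vertex and $(r_0,r_j)=-1$ for $1\le j\le4$. Put $p=r_0+r_1+r_2+r_3$. Conjugating $\tau_{r_0}$ by $\tau_{r_1},\dots,\tau_{r_4}$ in turn shows that $\tau_p\in[Y]$ and $p+r_4\in R$. Now $(p+r_4,r_0)=-2$, and $-2\notin\{0,\pm1,2\}$ in $\ff$. So \eqref{eq R} gives $p+r_4=-r_0$. As $(p,r_0)=-1$, we obtain
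\[
y=\tau_{p+r_0}=\tau_{r_0}\tau_p\tau_{r_0}\in[Y].
\]

Finally, let $H=\langle D\cap H\rangle$ be finite. Proposition \ref{prop ade} applies to each connected component of $D\cap H$, and different components commute. Now $H/Z(H)$ is the group induced by $H$ on $D\cap H$. By Lemma \ref{lem roots}(1), it is therefore a direct product of groups $W/Z(W)$, with $W$ of type $A$, $D$ or $E$. Such a factor has order $1$, $6$, $24$ or $96$ in types $A_1$, $A_2$, $A_3$ and $D_4$ respectively. In all other types its order is divisible by $5$. No product of these numbers equals $2^7\cdot3$. By Lemma \ref{lem 384}, $H$ is not isomorphic to a central quotient of $\widehat W$.
\end{proof}

\end{document}
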